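\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\SWEEP}{\textsc{Sweeping Algorithm}}

\title{Online Routing of Packets on a Line to Maximize Throughput}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online routing in networks whose switches have little memory, so that packets sometimes have to be dropped. The network is a directed line of $n$ nodes. Each node can store $B$ packets, and each link carries $c\le B$ packets per step. Packets are injected over time, and the goal is to deliver as many as possible. Centralized $O(\log n)$-competitive algorithms are known, and it has been open whether a constant ratio is attainable. We prove that it is not: every algorithm, even a randomized and centralized one, has competitive ratio $\Omega(\log n/\log\log n)$. The bound holds already when all packets have the same destination. For that case, known as information gathering, we give a matching algorithm, so its competitive ratio is $\Theta(\log n/\log\log n)$.
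\end{abstract}

\section{Introduction}

A switch that receives more packets than it can forward keeps the surplus in a buffer, and loses packets when the buffer is full. In a chain of switches the buffers can help each other: an overloaded switch may push packets ahead, or ask its predecessor to hold back. The right choice depends on where traffic will appear next. The \emph{competitive network throughput model} of Aiello et al.~\cite{AKOR} measures the cost of not knowing this.

We study the model on a directed line with nodes $1,\dots,n$, in the form used in~\cite{EM,EMP}. Time runs in steps. In each step a node holds the packets it stored in the previous step, those its left neighbour forwarded in the previous step, and any newly injected ones. Packets that have reached their destination are delivered. Of the others, the node forwards at most $c$ to the right, stores at most $B$, and drops the rest. We assume throughout that $1\le c\le B$, which includes the classical case $c=1$.

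An online algorithm learns of a packet when it is injected. It may be \emph{centralized}, that is, it may base every decision on the state of the whole network. It is $R$-competitive if on every finite input the offline optimum delivers at most $R$ times as many packets as the algorithm does in expectation, up to an additive constant.

\subsection{Our results}

We study the competitive ratio as a function of $n$. The constants in our bounds do not depend on $B$ or $c$. There are two main results.
\begin{itemize}
\item Every randomized centralized algorithm has ratio $\Omega(\log n/\log\log n)$, even if all packets have the same destination. To our knowledge this is the first super-constant lower bound in this model that holds for all algorithms. It rules out a constant ratio on the line, a possibility left open in~\cite{EM,EMP}. It also shows that the $O(\log n)$-competitive algorithms of those papers are within a factor $O(\log\log n)$ of optimal.
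\item For a single destination and $B\ge2$ we give a deterministic centralized algorithm with ratio $O(\log n/\log\log n)$, which delivers every packet it accepts. This is optimal, and improves the ratio $O(\log n)$ of Azar and Zachut~\cite{AZ}.
\end{itemize}
Two further results are proved in the appendix.
\begin{itemize}
\item For a single destination and $B=1$, one random bit suffices for the same upper bound.
\item If every packet has to travel exactly $k$ links, or between $k$ and $2k$ links, the randomized ratio is $\Theta(\log k/\log\log k)$, whatever the number of destinations.
\end{itemize}
For arbitrary destinations we do not improve the upper bound $O(\log n)$.

\subsection{Related work}

Earlier results differ in the traffic they allow and in whether packets may be lost.
\begin{description}
\item[Arbitrary destinations] Aiello et al.~\cite{AKOR} proved a lower bound of $\Omega(\sqrt n)$ for greedy policies. Randomized centralized algorithms with ratios $O(\log^3n)$ and $O(\log^2n)$ were given in~\cite{AKK} and~\cite{AZ}. Even and Medina~\cite{EM} reached $O(\log n)$ for a wide range of parameters, including $B=c=1$. Even, Medina and Patt-Shamir~\cite{EMP} did so deterministically for $5\le B,c\le O(\log n)$. Both papers build on the online path packing of~\cite{AAP}. The offline problem has a constant-factor approximation~\cite{EMR}.
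\item[Single destination] The best ratio known was $O(\log n)$~\cite{AZ}. The papers~\cite{AKK,AZ} use a stricter node model, in which a packet needs buffer space even while passing through a node. There $B=1$ forces a deterministic ratio $\Omega(n)$. We return to that model at the end of Section~\ref{sec:lower}.
\item[Forwarding without losses] Another line of work restricts the traffic and asks how large the buffers must be so that nothing is dropped. For a single destination and traffic of bounded rate and burstiness, constant size suffices for centralized algorithms~\cite{MP}, and size $\Theta(\log n)$ is needed by local ones~\cite{DLNO,PR}. Against local bursts, centralized algorithms also need size $\Omega(\log n)$~\cite{Ros}. These bounds exhibit one overflowing buffer, and do not say what fraction of the traffic is lost.
\end{description}

Our analysis resembles the charging scheme that D\"urr, Je\.z and Thang~\cite{DJT} developed for scheduling jobs of bounded length on one machine. They follow each unit lost by the algorithm along a sequence of geometrically growing capacities, until it can be charged to something the algorithm is paid for. Tuning the rate of growth to the size of the instance saves them a logarithmic factor. We follow a lost packet in a similar way. The quantity that grows is the width of a congested stretch of the line, and a growth rate close to $\log n$ saves the factor $\log\log n$.

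We also use several familiar tools: tiling of space and time~\cite{KT,EM}, simultaneous forwarding along an interval~\cite{MP}, the notion of a plateau~\cite{PR}, and first-fit over parallel copies of an algorithm~\cite{AAFLR}.

\section{Preliminaries}\label{sec:prelim}

We call the optimal offline schedule the \emph{adversary}. The \emph{length} of a packet is its destination minus its source, and is at least $1$. The upper bounds use only the following fact about the adversary.

\begin{lemma}\label{lem:box}
Let $I$ be an interval of nodes and $T$ an interval of steps. Among the packets injected in $I$ during $T$ whose destinations lie to the right of $I$, any schedule delivers at most $(B+c)|I|+c|T|$.
\end{lemma}
\begin{proof}
A delivered packet of this kind is either forwarded out of $I$ during $T$, or stored or forwarded by a node of $I$ in the last step of $T$.
\end{proof}

Our algorithms are steered by an auxiliary process, which we call a \emph{pile}. It has \emph{cells} $1,\dots,m$ and an integer parameter $H\ge2$ with $H^H\ge m^2$. Cell $x$ has a \emph{height} $h(x)\in\{0,\dots,H\}$, initially $0$. An extra cell $m+1$, the \emph{sink}, has height $-1$ at all times. The pile evolves in an infinite sequence of \emph{rounds}. A pair $(x,t)$ of a cell and a round is a \emph{tile}.

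At the start of round $t$ some tiles $(x,t)$ with $x\le m$ receive an \emph{offer}. If $h(x)<H$, the offer is \emph{accepted} and $h(x)$ increases by one. Otherwise the tile is \emph{blocked}. There are finitely many offers, and $N$ denotes the number of accepted ones.

The round continues with $H$ \emph{sweeps}. A sweep is a set of \emph{moves} $(x,y)$, with $1\le x<y\le m+1$, whose ranges $[x,y]$ are pairwise disjoint. A move lowers $h(x)$ by one, and raises $h(y)$ by one unless $y$ is the sink. Taking heights at the start of the sweep, we say that the move \emph{spans} the levels $i$ with $h(y)+2\le i\le h(x)$. For each level it spans, a move has one distinguished cell, its \emph{anchor} at that level. We require two properties.
\begin{description}
\item[monotonicity:] Every move spans at least one level.
\item[validity:] If $h(u)\ge i$ and $h(v)\le i-2$ at the start of a sweep, for cells $u<v\le m+1$, then some move of the sweep has its anchor at level $i$ in $(u,v]$.
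\end{description}
Monotonicity keeps the heights of the cells $1,\dots,m$ between $0$ and $H$.

Moves pay for blocked tiles with \emph{tokens}. A move $(x,y)$ in round $t$ leaves, for each level $i$ that it spans, a token of level $i$ on the tile $(z,t)$, where $z$ is its anchor at level $i$. It also leaves one token of level $h(x)$ on the tile $(x,t)$.

A \emph{plateau} is an interval of cells whose heights are all at least some given level. A blocked cell is a plateau of width $1$ at level $H$. We will lower the level one step at a time while following this plateau. The adversary's packets in a tile with an offer are then charged in three ways.
\begin{description}
\item[Type 1:] If the offer was accepted, they are charged to that offer.
\item[Type 2:] If part of the plateau survives for a while and there is always a much lower cell near it, they are charged to the tokens at the anchors nearby.
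\item[Type 3:] If the plateau soon disappears, they are charged to the tokens of the moves that removed it.
\end{description}
At a level where neither type 2 nor type 3 applies, we will find a plateau $H$ times wider. The next three lemmas make this precise. They concern any monotone and valid pile.

\begin{lemma}\label{lem:tokens}
There are at most $2HN$ tokens in total.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_{x\le m}h(x)(h(x)+1)/2$. An accepted offer raises $\Phi$ by at most $H$. A move $(x,y)$ lowers it by $h(x)-h(y)-1$, also when $y$ is the sink. This is the number of levels the move spans. So at most $HN$ tokens are left at anchors. By monotonicity there are also at most $HN$ moves, and each leaves one more token.
\end{proof}

A \emph{witness} for the tile $(x,t)$ at level $i$ is a square of tiles $[x,x+2W]\times[t,t+2W]$, for an integer $W\ge1$, that holds at least $W$ tokens of level $i$.

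\begin{lemma}\label{lem:witness}
Every blocked tile has witnesses at no fewer than $H/2$ of the levels $1,\dots,H$.
\end{lemma}
\begin{proof}
Fix a blocked tile $(x,t)$. Call a triple $(u,w,s)$ an \emph{$i$-plateau} if
\[
x\le u\le x+w,\qquad t\le s\le t+w,\qquad u+w-1\le m,
\]
and at some moment of round $s$ the cells $u,\dots,u+w-1$ all have height at least $i$. Thus $(x,1,t)$ is an $H$-plateau.

Let $(u,w,s)$ be an $i$-plateau with $i\ge1$. We watch the pile from that moment until the end of round $s+w\le t+2w$.

\emph{Case 1: each of the $w$ cells falls below height $i$ at some point.} Heights change by one at a time, so each of these cells is the origin of a move made when its height was exactly $i$. This gives $w$ tokens of level $i$ in $[x,x+2w]\times[t,t+2w]$. We have a witness with $W=w$ (type 3).

In the other two cases some cell $u'$ of the plateau has height at least $i$ throughout. Note that $x\le u'\le x+2w$. Let $J=[u',u'+Hw-1]$, and consider the $Hw$ sweeps of rounds $s+1,\dots,s+w$.

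\emph{Case 2: at the start of each of these sweeps, some cell of $J$ has height at most $i-2$.} This cell may be the sink. By validity every sweep leaves a token of level $i$ in $J$. Since $H\ge 2$, we have $J\subseteq[x,x+2Hw]$. We have a witness with $W=Hw$ (type 2).

\emph{Case 3: at the start of one of these sweeps, in round $s'$ say, no cell of $J$ has height at most $i-2$.} The sink has height $-1\le i-2$, so $J\subseteq[1,m]$. Moreover $u'\le x+Hw$ and $s'\le t+Hw$. Hence $(u',Hw,s')$ is an $(i-1)$-plateau.

In Cases 1 and 2 we keep $(u,w,s)$, which is also an $(i-1)$-plateau. We repeat the argument for $i=H,H-1,\dots,1$. Each occurrence of Case 3 multiplies the width by $H$, and the width never exceeds $m$. So Case 3 occurs at most $\log_Hm\le H/2$ times, and every other level has a witness.
\end{proof}

\begin{lemma}\label{lem:charge}
Let $\nu$ be a non-negative weight on tiles such that every rectangle of $a$ cells by $b$ rounds has weight at most $\kappa(a+b)$. Then the tiles that receive an offer have total weight at most $42\kappa N$.
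\end{lemma}
\begin{proof}
A single tile weighs at most $2\kappa$, so the type 1 charges total at most $2\kappa N$.

Let $Z$ be the set of blocked tiles, and $Z_i\subseteq Z$ the set of those with a witness at level $i$. Let $\tau_i$ be the number of tokens of level $i$. We apply the Vitali covering argument. Fix one witness at level $i$ for each tile of $Z_i$. Go through these squares from the largest to the smallest, and select each one that is disjoint from those selected before.

The square of a tile $(x,t)\in Z_i$ meets a selected square $[x',x'+2W]\times[t',t'+2W]$ that is at least as large. Hence $|x-x'|\le2W$ and $|t-t'|\le2W$. The tiles satisfying these two inequalities form a square of side $4W+1\le5W$, whose weight is at most $10\kappa W$. The selected squares are disjoint, and each holds at least its own $W$ tokens of level $i$. Therefore $\nu(Z_i)\le10\kappa\tau_i$.

By Lemmas~\ref{lem:witness} and~\ref{lem:tokens},
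\[
\frac H2\,\nu(Z)\le\sum_{i=1}^H\nu(Z_i)\le10\kappa\sum_{i=1}^H\tau_i\le20\kappa HN ,
\]
so $\nu(Z)\le40\kappa N$.
\end{proof}

It remains to find monotone and valid sweeps, and to make real packets follow them. A move may cover any distance in one round, whereas a packet crosses only one link per step.

\section{Single destination, upper bound}\label{sec:upper}

In this section all packets have destination $n$, and $B\ge2$. Let $H\ge2$ be the least integer with $H^H\ge n^2$, so $H=O(\log n/\log\log n)$. Put
\[
\Lambda=2H+1,\qquad m=\lceil(n-1)/\Lambda\rceil,\qquad q=\lfloor B/2\rfloor,\qquad P=4\Lambda\lceil q/c\rceil .
\]
\emph{Block} $x$ consists of the nodes $(x-1)\Lambda+1,\dots,x\Lambda$. We describe the algorithm as if the line continued beyond $n$. A packet is in fact delivered when it reaches $n$, and from then on exists only in the bookkeeping.

\medskip\noindent
\textsc{The} \SWEEP{} runs $q$ \emph{lanes}. Each lane has its own pile with $m$ cells, and two buffer places in every node: an \emph{entry place} and a \emph{parking place}. A round of a lane lasts $P$ steps, and the lane uses links only in the first $4\Lambda$ of them. The lanes are divided into $\lceil q/c\rceil$ groups of at most $c$ lanes. The rounds of group $j$ begin at the steps congruent to $4\Lambda j$ modulo $P$.

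\emph{Admission.} A new packet is presented to the lanes one after another until one of them accepts it. If none does, it is dropped. The first packet presented to a lane in block $x$ during its round $t$ is the offer of tile $(x,t)$. If the pile accepts the offer, the packet is put in the entry place at its source. The lane refuses every other packet presented to it.

\emph{Sweeps.} At the end of round $t$ the lane computes the $H$ sweeps of that round. For each sweep it sets $g(0)=-1$, and for $x=1,\dots,m+1$ it lets $g(x)$ be the element of $\{h(x)-1,h(x)\}$ closest to $g(x-1)$. (This is the play operator of hysteresis theory.) Call $x$ a \emph{rise} if $g(x)>g(x-1)$, and a \emph{fall} if $g(x)<g(x-1)$. List the rises and falls from left to right. For each maximal run of falls in the list, the sweep contains the move $(x,y)$, where $x$ is the rise just before the run and $y$ is the last fall of the run.

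\emph{Transport.} For each cell $x\le m$ the lane keeps a \emph{queue} of $r(x)$ packets. They occupy the parking places of the rightmost $r(x)$ nodes of block $x+1$. For $0\le x\le m$, let $f(x)$ be one plus the number of moves $(u,v)$ of round $t$ with $u\le x<v$. Round $t+1$ begins with two \emph{waves} of $2\Lambda$ steps each.
\begin{enumerate}
\item The packet accepted in block $x$ during round $t$, if there is one, joins the left end of queue $x$.
\item Every queue $x$ hands its $\min\{r(x),f(x)\}$ rightmost packets to the left end of queue $x+1$, and its other packets close up to the right. Packets handed on by queue $m$ have already been delivered and are forgotten.
\end{enumerate}
Each packet that travels in a wave starts in the first step of the wave, and is forwarded in every step until it reaches its new place.

\begin{theorem}\label{thm:upper}
For a single destination and $B\ge2$, the \SWEEP{} is $O(\log n/\log\log n)$-competitive.
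\end{theorem}
\begin{proof}
We first check that the charging scheme applies.

\begin{lemma}\label{lem:valid}
The sweeps are well defined, monotone and valid.
\end{lemma}
\begin{proof}
We have $g\ge-1$ everywhere and $g(0)=g(m+1)=-1$. So the list does not begin with a fall, and the sink is not a rise. The moves are therefore well defined, and their ranges are disjoint.

At a rise $g(x)=h(x)-1$, and at a fall $g(y)=h(y)$. On the range of a move $(x,y)$ the function $g$ is non-increasing and $g(y)<g(x)$. Hence $h(x)\ge h(y)+2$, which is monotonicity. The move spans level $i$ exactly when $g(x)\ge i-1>g(y)$. In that case exactly one $z\in(x,y]$ satisfies $g(z-1)\ge i-1>g(z)$, and we make $z$ the anchor at level $i$.

Suppose that $u<v$, $h(u)\ge i$ and $h(v)\le i-2$. Then $g(u)\ge i-1>g(v)$, so some $z\in(u,v]$ satisfies $g(z-1)\ge i-1>g(z)$. This $z$ is a fall, so $x<z\le y$ for some move $(x,y)$. That move spans level $i$, and $z$ is its anchor.
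\end{proof}

\begin{lemma}\label{lem:feasible}
The algorithm respects all capacities and delivers every packet it accepts.
\end{lemma}
\begin{proof}
Fix a lane. We show by induction that
\begin{equation}\label{eq:inv}
r(x)\le h(x)+H+1
\end{equation}
after each wave of round $t+1$. For the first wave, $h$ denotes the heights after the offers of round $t$. For the second, it denotes the heights after the sweeps of round $t$.

The first wave adds a packet to queue $x$ exactly when an offer raised $h(x)$, so it preserves~\eqref{eq:inv}. The sweeps change $h(x)$ to $h'(x)=h(x)-f(x)+f(x-1)$. The moves of one sweep have disjoint ranges, so $1\le f\le H+1$. After the second wave the size of queue $x$ is thus at most
\[
\max\{r(x)-f(x),\,0\}+f(x-1)\le\max\{h'(x)+H+1,\;H+1\}=h'(x)+H+1 .
\]
This proves~\eqref{eq:inv}. In particular $r(x)\le\Lambda$, so every queue fits in its block.

In a wave a packet moves to the right, within its block or into the next one. It crosses fewer than $2\Lambda$ links and arrives before the wave ends. The packets of a wave start together from distinct nodes, so no two of them use the same link in the same step. They need no buffer on the way. Their targets are distinct, and a previous occupant of a target leaves in the first step of the wave. Entry places are vacated in the first step of each round, so they are available for that round's offers.

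Hence a lane stores at most two packets per node and sends at most one per link and step. We have $2q\le B$, and at most $c$ lanes use the links in any step. Finally, as $f\ge1$, every packet in a queue advances in every round, and so reaches node $n$.
\end{proof}

Let $A$ be the number of packets the algorithm delivers. By Lemma~\ref{lem:feasible}, $A=N_1+\dots+N_q$, where $N_j$ is the number of offers accepted by lane $j$. Let $S$ be the set of packets that the adversary delivers and the algorithm does not. Each of them was presented to every lane.

Fix lane $j$, and let $\nu(x,t)$ be the number of packets of $S$ injected in block $x$ during round $t$ of this lane. Every tile of positive weight received an offer. We have $cP\le4\Lambda(q+c)\le6B\Lambda$. By Lemma~\ref{lem:box}, applied to the nodes to the left of $n$, a rectangle of $a$ cells by $b$ rounds therefore weighs at most
\[
(B+c)\Lambda a+cPb\le6B\Lambda(a+b).
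\]
Lemma~\ref{lem:charge} gives $|S|\le252B\Lambda N_j$. Summing over the $q\ge B/3$ lanes, we get $|S|\le756\Lambda A$. So the adversary delivers at most $(756\Lambda+1)A$ packets, and $\Lambda=O(\log n/\log\log n)$.
\end{proof}

\section{Single destination, lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $L\ge1$ be an integer with $(2L+1)^L<n$. Every randomized centralized algorithm has competitive ratio at least $L/20$, even if all packets have destination $n$. In particular, its ratio is $\Omega(\log n/\log\log n)$.
\end{theorem}
\begin{proof}
Put $\beta=B+c$, $d=\lceil B/c\rceil$ and $s_\ell=(2L+1)^\ell$. Note that $cd\le\beta\le2B$. We define a random input, the \emph{gadget of order $\ell$}. It occupies an interval $I$ of $s_\ell$ nodes for $ds_\ell$ steps, and all destinations lie to the right of $I$.

The gadget of order $0$ injects $B$ packets at its only node in its first step. For $\ell\ge1$ let $s=s_{\ell-1}$, and split $I$ into \emph{slots} $1,\dots,2L+1$ of $s$ nodes each. The gadget consists of a first \emph{phase}, a \emph{pause} and a second phase, each lasting $ds$ steps. It is idle for the rest of its time. At the start of each phase a fair coin chooses either the slots $1,3,\dots,2L-1$ or the slots $2,4,\dots,2L$. A gadget of order $\ell-1$ is then run in each chosen slot. All coins are independent. For every outcome, the gadget of order $\ell$ injects $B(2L)^\ell$ packets.

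\begin{lemma}\label{lem:adv}
If $I$ is initially empty, an offline schedule can keep all packets of the gadget inside $I$, ending with at most $B$ in each node.
\end{lemma}
\begin{proof}
Any configuration with at most $B$ packets per node can be shifted one node to the right in $d$ steps. To do so, each node forwards its original packets at rate $c$. While a node still has some of these, it has received no more packets than it has sent. Afterwards it holds only packets of its left neighbour. So it never holds more than $B$.

We use induction on $\ell$, the case $\ell=0$ being clear. If the two phases choose different slots, we apply the induction hypothesis in each chosen slot. If they choose the same slots, we also perform $s$ shifts during the pause. This moves the packets of the first phase to the next slots on the right, which lie in $I$ and are not chosen. The chosen slots are then empty again for the second phase.
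\end{proof}

Now fix a deterministic online algorithm. Before the injections of a step, a node holds at most $\beta$ packets. The \emph{free space} of $I$ at that moment is $\beta|I|$ minus the number of packets in $I$. The \emph{gain} in $I$ during a period is the number of packets injected in $I$, minus the number of packets, old or new, dropped in $I$. A node gains nothing, or a negative amount, in a step without injections.

Packets leave $I$ over a single link. So if $I$ has free space $F$ and gains $G$ during the next $T$ steps, its free space afterwards is at most
\begin{equation}\label{eq:free}
F-G+cT .
\end{equation}
Let $\gamma_0=1$ and $\gamma_\ell=\gamma_{\ell-1}-\gamma_{\ell-1}^2/4$, so that $0<\gamma_\ell\le1$.

\begin{lemma}\label{lem:alg}
Consider a gadget of order $\ell$ on $I$. Fix the input before it, and the input outside $I$ while it runs. If $I$ has free space $F$ at the start, then the expected gain in $I$ during the gadget is at most $\gamma_\ell F+2\beta s_\ell/L$.
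\end{lemma}
\begin{proof}
For $\ell=0$ the gain is at most $F$, since a node can store and forward only $\beta$ packets in one step.

Let $\ell\ge1$, $\gamma=\gamma_{\ell-1}$ and $s=s_{\ell-1}$. Consider a phase, condition on everything before it, and let $F'$ be the free space of $I$ at its start. Given the coin of the phase, we apply the induction hypothesis to each chosen slot, conditioning also on the coins of the other slots. Exactly $L$ slots are chosen, and each slot is chosen with probability at most $1/2$. The free spaces of the slots are non-negative and sum to $F'$. Nothing is injected in the rest of $I$. So the expected gain in $I$ during the phase is at most
\begin{equation}\label{eq:phase}
\frac\gamma2F'+2\beta s .
\end{equation}

Let $G$ be the gain in $I$ during the first phase and the pause. By~\eqref{eq:phase}, $\mathbb E[G]\le\gamma F/2+2\beta s$. By~\eqref{eq:free} with $T=2ds$, the second phase starts with free space at most $F-G+2\beta s$. Using~\eqref{eq:phase} again, the expected gain during the whole gadget is at most
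\begin{align*}
\mathbb E\Bigl[G+\frac\gamma2(F-G+2\beta s)+2\beta s\Bigr]
&\le\Bigl(1-\frac\gamma2\Bigr)\Bigl(\frac\gamma2F+2\beta s\Bigr)+\frac\gamma2F+\gamma\beta s+2\beta s\\
&=\gamma_\ell F+4\beta s .
\end{align*}
Since $4s\le2s_\ell/L$, the lemma follows.
\end{proof}

The recurrence gives $1/\gamma_\ell\ge1/\gamma_{\ell-1}+1/4$, and hence $\gamma_L\le4/L$. Run the gadget of order $L$ on the nodes $1,\dots,s_L$, with destination $n$. Whatever happened before, $F\le\beta s_L$. By Lemma~\ref{lem:alg}, the expected gain of the algorithm is at most
\[
6\beta s_L/L\le12Bs_L/L .
\]
By Lemma~\ref{lem:adv} the adversary keeps all the packets, and further shifts deliver them. Their number is
\[
B(2L)^L=Bs_L\Bigl(1+\frac1{2L}\Bigr)^{-L}\ge\frac{Bs_L}{\sqrt e}.
\]
The ratio of these two bounds is $L/(12\sqrt e)>L/20$.

To absorb the additive constant, we repeat the gadget independently many times, with gaps long enough for the adversary to empty the line. The algorithm delivers no more packets than the sum of its gains. For a randomized algorithm the same bound holds after averaging over its coins. The adversary delivers the same number of packets for every outcome of the gadgets, so some fixed input attains the ratio.
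\end{proof}

\paragraph{Discussion}
Refilling buffers that the adversary has emptied and the algorithm has not is a standard device for multi-queue switches~\cite{AS}, where it yields constant lower bounds. Here it can be nested. An interval of $2L+1$ slots has only one exit, so little escapes while the adversary shifts a single slot. Each level of nesting therefore costs a factor of about $2L$ in width. Case 3 of Lemma~\ref{lem:witness} shows that a cost of this kind is unavoidable.

Both theorems extend to the stricter node model of~\cite{AKK,AZ}, where $c=1$. Our adversary never holds more than $B$ packets in a node, so Theorem~\ref{thm:lower} holds unchanged. The \SWEEP{} needs one extra place per node for the packet in transit. With $q=\lfloor(B-1)/2\rfloor$ lanes, the proof of Theorem~\ref{thm:upper} applies for all $B\ge3$.

\section{Conclusion}

For arbitrary destinations, the best ratio of a centralized algorithm lies between $\Omega(\log n/\log\log n)$ and the bound $O(\log n)$ of~\cite{EM,EMP}. Our charging scheme does not close this gap, because a witness may be much wider than the length of the packet it is meant to pay for. Lemma~\ref{lem:box} then no longer applies.

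We have not treated links whose capacity exceeds the buffer size, nor networks that branch. Can information gathering on trees also be done with ratio $o(\log n)$?

\appendix

\section{Single destination, unit buffers}

When $B=1$, a node cannot provide both an entry place and a parking place. We give the two roles to alternate nodes.

\begin{theorem}\label{thm:unit}
For a single destination and $B=c=1$, there is an $O(\log n/\log\log n)$-competitive algorithm that uses one random bit.
\end{theorem}
\begin{proof}
The bit chooses the odd or the even nodes. Their buffers serve as parking places, and all packets injected at them are dropped. The buffers of the other nodes serve as entry places.

We run one lane of the \SWEEP{}, with blocks of $2\Lambda$ nodes, waves of $4\Lambda$ steps and rounds of $8\Lambda$ steps. Every block has $\Lambda$ parking places, so Lemma~\ref{lem:feasible} holds as before. By Lemma~\ref{lem:box} we may take $\kappa=8\Lambda$ in Lemma~\ref{lem:charge}.

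Hence, if the algorithm delivers $A$ packets, the adversary delivers at most $336\Lambda A$ packets injected at nodes with entry places. In expectation these are half of the adversary's packets. The ratio is thus at most $672\Lambda$.
\end{proof}

\section{Packets of similar length}

\begin{theorem}
Let $k\ge3$ and $n\ge2k$. If all packets have length between $k$ and $2k$, the randomized competitive ratio is $\Theta(\log k/\log\log k)$. The same holds if all packets have length exactly $k$.
\end{theorem}
\begin{proof}
For the lower bound, take the largest $L$ with $s_L\le k$ in the proof of Theorem~\ref{thm:lower}. Give a packet injected at node $v$ the destination $v+k$. All destinations lie to the right of the gadget, which is the only property of them that the proof uses.

For the upper bound, cut the line into segments of $k$ nodes. Keep every third segment, starting from a uniformly random offset, and drop all packets injected elsewhere. A packet injected in the segment $[a,a+k-1]$ has its destination in $[a+k,a+3k-1]$. So the routes of packets from different kept segments are disjoint.

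In each kept segment we run the algorithm of Theorem~\ref{thm:upper} or Theorem~\ref{thm:unit} with destination $a+k$. From there on, every packet is forwarded in every step until it is delivered. This is feasible, since at most $c$ packets reach node $a+k$ per step.

The adversary's packets from a segment form a feasible solution of the corresponding single-destination instance on $k+1$ nodes. Each segment is kept with probability $1/3$, so the ratio is $O(\log k/\log\log k)$.
\end{proof}

\end{document}
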